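\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\RR}{\mathbb{R}}

\title{On the VC Dimension of Nearest Neighbor Rules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Place $m$ red and blue points, called \emph{prototypes}, anywhere in $\RR^d$. The \emph{$k$-nearest neighbor rule} gives each point of the space the majority color of its $k$ closest prototypes. The capacity of such rules has been studied at least since the work of Devroye, Gy\"orfi, and Lugosi (1996). For $k=1$, the order of their VC dimension is known when $d\geqslant 4$. In dimensions two and three it has remained between $\Omega(m)$ and $O(m\log m)$. We settle both cases, for every $k\leqslant m/2$, and prove the following.
\begin{enumerate}
\item In the plane, the nearest neighbor rule ($k=1$) has VC dimension $\Theta(m)$.
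\item More generally, the $k$-nearest neighbor rule in the plane has VC dimension $\Theta(m\log(k+1))$.
\item In $\RR^3$ the VC dimension is $\Theta(m\log m)$, already for $k=1$. It is $\Theta(dm\log m)$ for all $d\geqslant 3$, uniformly in $k$.
\item Simple polygons with $m$ vertices, and planar oblique decision trees with $m$ tests, have VC dimension $\Theta(m)$.
\end{enumerate}
The planar upper bounds rest on a counting theorem: the faces of plane straight-line graphs with $t$ vertices partition $n$ given points in only $(2+n/t)^{O(t)}$ ways. The proofs use planar separators, shallow cuttings, point-line incidences, and an embedding of dyadic rectangles on a cylinder.
\end{abstract}

\section{Introduction}

A common way to make nearest neighbor classification affordable is to replace the training data by a small set of prototypes. The amount of data needed to choose good prototypes is governed by the VC dimension of the resulting family of classifiers.

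A family of red-blue colorings of $\RR^d$ \emph{shatters} a finite set $P$ if it induces all $2^{|P|}$ colorings of $P$. Its \emph{VC dimension} is the size of a largest shattered set. A \emph{$k$-nearest neighbor rule with $m$ prototypes} is specified by a list of $m$ points of $\RR^d$, each red or blue. It colors a point $p$ red if more than half of the $k$ prototypes closest to $p$ in Euclidean distance are red, and blue otherwise. Equally distant prototypes are taken in the order of the list. (Our lower bounds never rely on this order, so the results also hold if such ties are forbidden.) Let $V_d(m,k)$ denote the VC dimension of the family of all these rules. Learning the family agnostically, with excess error $\varepsilon$ and failure probability $\delta$, takes $\Theta((V_d(m,k)+\log(1/\delta))/\varepsilon^2)$ samples \cite[Theorem~6.8]{SB}. For $k=1$ the rules are the two-colored Voronoi diagrams with $m$ sites.

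In 1996, Devroye, Gy\"orfi, and Lugosi \cite[p.~312]{DGL} bounded the number of colorings that such diagrams induce on $n$ points. In the plane their bound is $2^mn^{9(m-2)}$. Gunn and Kuncheva \cite{GK} deduced that $V_2(m,1)=O(m\log m)$, and that $V_d(m,1)=O(m^2\log m)$ for fixed $d\geqslant3$. They also gave the lower bounds $dm+2-d$ for $m\geqslant3$ and, in the plane, $2m+1$ for $m\geqslant4$, and they raised the question of whether the plane behaves differently from higher dimensions. In 2026, Anthony \cite{Anthony} proved the upper bound $O(dm\log m)$, even when $k$ may be chosen together with the prototypes. He showed that it is tight for $d\geqslant4$ and $k=1$, and left dimensions two and three undetermined. His lower bound represents an intersection of halfspaces as one Voronoi cell and applies a theorem of Csik\'os, Mustafa, and Kupavskii \cite{CMK} on such intersections.

Intersections of $m$ halfspaces have VC dimension $O(m)$ in the plane \cite{BEHW} and in $\RR^3$ \cite{DG}, so a single cell cannot give a superlinear bound there. Nor do these results give upper bounds for nearest neighbor rules, whose color classes need not be convex. For nonconvex shapes, such as simple polygons with $m$ vertices, the general bound of Blumer et al.~\cite{BEHW} on unions gives $O(m\log m)$.

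We prove that, for all $1\leqslant k\leqslant m/2$,
\[
V_2(m,k)=\Theta(m\log(k+1))
\qquad\text{and}\qquad
V_d(m,k)=\Theta(dm\log m)\quad\text{for } d\geqslant3 .
\]
All implied constants in this paper are absolute. Thus the plane is indeed exceptional for the nearest neighbor rule. Every set of $n$ points in the plane has a coloring that requires $\Omega(n)$ prototypes, while in $\RR^3$ there are sets of $n$ points for which $O(n/\log n)$ prototypes always suffice. We also obtain linear bounds for simple polygons and for oblique decision trees in the plane.

Our main tool is a bound on the number of ways in which plane graphs can partition a point set. Its proof describes a balanced separator of an unknown subdivision in terms of the given points, and then recurses on both sides. As an algorithmic technique this is due to Hwang, Chang, and Lee \cite{HCL}. It was developed for Voronoi diagrams by Marx and Pilipczuk \cite{MP}, and applied to the selection of prototypes by Biniaz et al.~\cite{Biniaz}. Summing the cost of separators over all scales, in order to save a logarithm, is familiar from compact encodings of graphs \cite{BBK}. Our three-dimensional construction uses a family of dyadic rectangles of the kind that Pach and Tardos \cite{PT} used for $\varepsilon$-nets, and that also underlies \cite{CMK}.

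\section{An Upper Bound in the Plane}
\label{sec:upper}

This section shows that $V_2(m,k)=O(m\log(k+1))$. We divide the plane into $O(m/k)$ triangles, in each of which only $O(k)$ prototypes can vote. We then count the ways in which the triangles can partition the points, and the ways in which each part can be colored.

It is convenient to replace distances by affine functions. For a prototype $s$, put $f_s(p)=|s|^2-2\langle s,p\rangle=|p-s|^2-|p|^2$. Sorting the prototypes by distance from $p$ is the same as sorting the values $f_s(p)$. Given a finite set $P$, we can also reproduce the tie-breaking order on $P$ by adding $i\varepsilon$ to the $i$th function, for a small $\varepsilon>0$.

Fix $k$. An \emph{affine rule of size $\ell$} on $P$, where $\ell\geqslant k$, is a list of $\ell$ colored affine functions whose values at each point of $P$ are pairwise distinct. It colors $p\in P$ red exactly when more than half of the $k$ lowest functions at $p$ are red. Every coloring of $P$ induced by $m$ prototypes is therefore induced by an affine rule of size $m$. We begin with the standard parameter count.

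\begin{lemma}
\label{lem:basic}
Let $D=(d+1)\ell$. Affine rules of size $\ell$ induce at most
\[
2^{\ell}\sum_{i=0}^{D}\binom{q\ell^2}{i}\leqslant 2^\ell(1+q\ell^2)^{D}
\]
colorings on a set of $q$ points in $\RR^d$.
\end{lemma}

\begin{proof}
The coefficients of the functions $f_1,\dots,f_\ell$ form a point of $\RR^D$. The equations $f_i(p)=f_j(p)$, for $i<j$ and for the $q$ given points $p$, define at most $q\ell^2$ hyperplanes in this space. They divide it into at most $\sum_{i\leqslant D}\binom{q\ell^2}{i}$ open cells. A cell determines the order of the functions at every given point. Together with the $\ell$ colors, it determines the coloring.
\end{proof}

For $d=2$ the graphs of the functions are planes in $\RR^3$. We use the shallow cutting lemma of Matou\v{s}ek \cite{Matousek}, in the vertical form given by Chan \cite{Chan}; see also \cite{CT}. A \emph{prism} is the set of points on or vertically below a nonvertical, possibly unbounded, triangle.

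\begin{lemma}[Shallow cuttings]
\label{lem:cutting}
There is an integer $c\geqslant2$ with the following property. Given $m$ nonvertical planes in general position in $\RR^3$ and an integer $1\leqslant k\leqslant m$, there are at most $cm/k$ prisms with disjoint interiors, each meeting at most $ck$ planes, that cover every point having at most $k$ planes strictly below it.
\end{lemma}

By a \emph{plane graph} we mean a graph, not necessarily connected, drawn in the plane with straight edges and without crossings. If the drawing avoids a finite set $P$, then its faces partition $P$. We call the resulting unordered collection of nonempty sets a \emph{face partition} of $P$. Theorem~\ref{thm:count}, whose proof is postponed to Section~\ref{sec:count}, states that plane graphs with at most $t$ vertices give only $(2+|P|/t)^{O(t)}$ face partitions of $P$.

\begin{lemma}
\label{lem:growth}
Let $1\leqslant k\leqslant m\leqslant n$. Affine rules of size $m$ induce at most $(2kn/m)^{O(m)}$ colorings on a set $P$ of $n$ points in the plane.
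\end{lemma}

\begin{proof}
Put $t=\lfloor cm/k\rfloor$ and $\ell=ck$. Then $t\geqslant m/k$ and $\ell t\leqslant c^2m$.

Consider an affine rule. Small changes to its functions do not affect its coloring of $P$, so we may assume that the planes are in general position. Apply Lemma~\ref{lem:cutting}. The prisms are unbounded downward, and hence their projections to $\RR^2$ are triangles with disjoint interiors. By translating the planes and the prisms by a small generic horizontal vector, we may assume that no point of $P$ is on the boundary of one of these triangles.

Let $p\in P$. The vertical line through $p$ meets the $k$th lowest plane in a point that is covered by a prism. Thus $p$ lies in exactly one triangle, and all $k$ lowest planes at $p$ meet the prism of that triangle. Consequently, the coloring of the points in any one triangle is induced by an affine rule of size at most $\ell$. Adding large constant functions makes the size exactly $\ell$.

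Clip the triangles to a square that has $P$ in its interior, and discard the pieces with empty interior. This leaves at most $t$ convex polygons with disjoint interiors, each with at most seven corners. Their boundaries, subdivided at all corners, form a plane graph with at most $7t$ vertices, and the interior of each polygon is a face. By Theorem~\ref{thm:count}, the number of partitions of $P$ that arise in this way, over all affine rules, is at most
\[
(2+n/t)^{O(t)}\leqslant(2+kn/m)^{O(m)}.
\]

Fix one such partition, and let $q_1,\dots,q_t$ be the sizes of its parts, padded with zeros. By Lemma~\ref{lem:basic} and the inequality of arithmetic and geometric means, the number of colorings that go with it is at most
\[
\prod_{i=1}^{t}2^\ell(1+q_i\ell^2)^{3\ell}
\leqslant 2^{\ell t}\left(1+\frac{n\ell^2}{t}\right)^{3\ell t}
\leqslant 2^{c^2m}\left(1+\frac{c^2k^3n}{m}\right)^{3c^2m}.
\]
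Since $n\geqslant m$, both displayed bounds are $(2kn/m)^{O(m)}$, and so is their product.
\end{proof}

Suppose that $n\geqslant m$ points are shattered, and put $x=n/m$. Lemma~\ref{lem:growth} gives $x\leqslant C\log_2(2k)+C\log_2x$ for an absolute constant $C$. As $C\log_2x\leqslant x/2+O(1)$, we get $x=O(\log(k+1))$. This establishes the upper bound.

\begin{theorem}
\label{thm:upper}
For all $1\leqslant k\leqslant m$ we have $V_2(m,k)=O(m\log(k+1))$.
\end{theorem}

\noindent\textbf{Remark 1.} The proof allows arbitrary affine functions. The same bound therefore holds for power diagrams, in which every prototype has a weight that is subtracted from its squared distance.

\section{Many Voting Neighbors}
\label{sec:lower}

We now show that the factor $\log(k+1)$ is necessary. The reason is that a vote among $k$ neighbors can recognize a union of $\lfloor k/2\rfloor$ lines, however these lines cross.

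The first step concerns unions of lines, and we do not claim it as new. Lower bounds of this order, for unions of sets from a class of VC dimension two, are due to Eisenstat \cite{Eisenstat}. We include a short proof that uses the grid of Elekes \cite{Elekes}.

\begin{lemma}
\label{lem:lines}
For every sufficiently large integer $a$, there is a set $Q$ of $\Omega(a\log a)$ points in the plane such that every subset of $Q$ is the intersection of $Q$ with a union of at most $a$ nonvertical lines.
\end{lemma}

\begin{proof}
We may assume that $a=M/2$, where $M=2^h$. Put $t=2h$ and $G=\{1,\dots,t\}\times\{1,\dots,2M\}$, so that $|G|=4hM$. Let $\mathcal L$ consist of the lines $y=Ax+B$ with integers $1\leqslant A\leqslant M/t$ and $1\leqslant B\leqslant M$. Each of them contains $t$ points of $G$, and $|\mathcal L|=M\lfloor M/t\rfloor\leqslant M^2/2$.

Draw a sequence of $a$ lines from $\mathcal L$, independently and uniformly. Each draw contains a given point with probability at most $1/M$. Suppose that a line $L\in\mathcal L$ is not drawn, but all of $L\cap G$ is covered. Then its $t$ points are covered by $t$ different draws. For a fixed $L$, this has probability at most $(a/M)^t=M^{-2}$. Hence for at least half of all sequences it happens for no $L$.

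For such a sequence, the covered subset of $G$ determines the set of lines drawn. So each covered subset comes from at most $a^a$ such sequences. For large $h$, the number of different covered subsets is therefore at least
\[
\tfrac12\bigl(|\mathcal L|/a\bigr)^{a}
=\tfrac12\bigl(2\lfloor M/t\rfloor\bigr)^{M/2}
\geqslant 2^{hM/4}=2^{|G|/16}.
\]
If these subsets have VC dimension $v$, then by the Sauer--Shelah lemma (see \cite{SB}) there are at most $(e|G|/v)^v$ of them. Thus $\xi=v/|G|$ satisfies $\xi\log_2(e/\xi)\geqslant1/16$, which bounds $\xi$ away from zero. Take $Q$ to be a shattered subset of size $v$.
\end{proof}

Next we simulate the lines by prototypes. As in \cite{GK}, a halfplane is encoded by reflecting a fixed point in its boundary.

\begin{lemma}
\label{lem:gadget}
Let $Q$ be a finite nonempty set in the plane, and let $U$ be a union of at most $k/2$ nonvertical lines. There is a $k$-nearest neighbor rule, with between $k$ and $2k$ prototypes, whose red points in $Q$ are exactly those of $Q\cap U$.
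\end{lemma}

\begin{proof}
For each given line $L$, take a parallel line $L^-$ slightly below it and a parallel line $L^+$ slightly above it. Choose all these lines to be distinct, and so that the closed strip between $L^-$ and $L^+$ contains no point of $Q\setminus L$. Let $o$ be a point that is below all these lines and has a smaller $y$-coordinate than every point of $Q$. Place a red prototype at the reflection of $o$ in each $L^-$, and a blue prototype at its reflection in each $L^+$. Add $k$ further prototypes $b_i=o-(0,i\varepsilon)$, for $i=1,\dots,k$, with alternating colors and with $b_k$ blue.

Let $p\in Q$ lie on exactly $z$ of the given lines, and let $r\leqslant k$ be the number of reflections that are closer to $p$ than $o$ is. A line through $p$ contributes one red prototype to this number. A line below $p$ contributes one prototype of each color, and a line above $p$ contributes none. Among these $r$ prototypes, the red ones thus outnumber the blue ones by $z$, and $r\equiv z\pmod 2$.

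The remaining reflections are strictly farther from $p$ than $o$ is. So, for small $\varepsilon>0$, the $k$ nearest prototypes are these $r$ reflections and $b_1,\dots,b_{k-r}$. Let $\sigma$ be the number of red prototypes minus the number of blue prototypes in the latter sequence. If $z$ is even, this alternating sequence is empty or ends in blue, and $\sigma\in\{-1,0\}$. If $z$ is odd, it is empty or ends in red, and $\sigma\in\{0,1\}$. In both cases $z+\sigma>0$ if and only if $z\geqslant1$.
\end{proof}

By Lemmas~\ref{lem:lines} and~\ref{lem:gadget}, rules with between $k$ and $2k$ prototypes shatter a set $Q$ of $\Omega(k\log(k+1))$ points when $k$ is large. This is also true for bounded $k$: take a single point and $k$ prototypes of one color.

Fix one rule for each coloring of $Q$, and a disk that contains $Q$ and the prototypes of all these rules. Take $\lfloor m/(2k)\rfloor\geqslant m/(4k)$ translates of this disk, so far apart that the gaps between them exceed their diameter. In each disk, use any one of the fixed rules. The $k$ nearest prototypes of each copy of a point of $Q$ lie in its own disk, so the copies of $Q$ can be colored independently. Unused prototypes are placed far from all the disks. We have shattered $\Omega(m\log(k+1))$ points, which matches Theorem~\ref{thm:upper}.

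\begin{theorem}
\label{thm:plane}
For all $1\leqslant k\leqslant m/2$ we have $V_2(m,k)=\Theta(m\log(k+1))$. In particular, $V_2(m,1)=\Theta(m)$.
\end{theorem}

\noindent\textbf{Remark 2.} Anthony \cite{Anthony} also studies the larger family in which $k$ is chosen together with the prototypes. His upper bound, and Theorem~\ref{thm:plane} with $k=\lfloor m/2\rfloor$, show that this family has VC dimension $\Theta(m\log m)$ in the plane.

\section{Three and More Dimensions}
\label{sec:space}

In this section the logarithmic factor appears with a single voting neighbor. We first solve a combinatorial problem about rectangles, then realize the rectangles by balls in $\RR^3$, and finally take products to obtain the dependence on $d$. We identify red with $+1$ and blue with $-1$.

\subsection{Dyadic Rectangles}

Let $h\geqslant2$ and $W=\{0,1\}^h$. For $1\leqslant j\leqslant h-1$ and $w\in W$, define the \emph{rectangle}
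\[
T(j,w)=\{(x,y)\in W\times W : x_i=w_i\text{ for all } i\leqslant j,\ \ y_i=w_i\text{ for all } i>j\}.
\]
Let $I$ be the set of pairs $(j,w)$ with $w_j=w_{j+1}=0$. It has $(h-1)2^{h-2}$ elements. The proof of the next lemma amounts to routing $2^h$ colored paths through a butterfly network.

\begin{lemma}
\label{lem:route}
For every $\chi\colon I\to\{-1,+1\}$ there is a set $Z\subseteq W\times W$ of $2^{h-1}$ red and $2^{h-1}$ blue elements with the following property. For each $(j,w)\in I$, the rectangle $T(j,w)$ contains exactly one element of $Z$, and this element has color $\chi(j,w)$.
\end{lemma}

\begin{proof}
For $1\leqslant j\leqslant h-1$ and any $w\in W$, put $c_j(w)=(-1)^{w_j+w_{j+1}}\chi(j,w^\circ)$, where $w^\circ$ is $w$ with bits $j$ and $j+1$ set to zero. Then $c_j(w)=\chi(j,w)$ for $(j,w)\in I$, and $c_j$ changes sign when bit $j$ or bit $j+1$ is flipped.

For $1\leqslant j\leqslant h-2$, let $\pi_j(w)=w$ if $c_{j+1}(w)=c_j(w)$, and otherwise let $\pi_j(w)$ be $w$ with bit $j+1$ flipped. Both $c_j$ and $c_{j+1}$ change sign under this flip. Hence $\pi_j$ either fixes or swaps any two words that differ only in bit $j+1$. It is therefore a permutation of $W$, and it satisfies $c_{j+1}(\pi_j(w))=c_j(w)$.

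For each $y\in W$, define $w^{(1)}=y$ and $w^{(j+1)}=\pi_j(w^{(j)})$, and put $x=w^{(h-1)}$. Include $(x,y)$ in $Z$ with color $c_1(y)$. This color equals $c_j(w^{(j)})$ for every $j$, and half of the words $y$ receive each color.

Between $y$ and $w^{(j)}$ only bits at positions at most $j$ change. Between $w^{(j)}$ and $x$ only bits at positions greater than $j$ change. Thus $(x,y)\in T(j,w)$ if and only if $w=w^{(j)}$. The lemma follows because $y\mapsto w^{(j)}$ is a bijection.
\end{proof}

\subsection{Prototypes on a Cylinder}

For $w\in W$, put
\[
\alpha(w)=\sum_{i=1}^h w_i4^{-i}
\qquad\text{and}\qquad
\beta(w)=\sum_{i=1}^h w_i4^{i-1}.
\]
If $x$ and $w$ agree at all positions $i\leqslant j$, then $|\alpha(x)-\alpha(w)|\leqslant\frac13 4^{-j}$. Otherwise, the first position where they differ shows that $|\alpha(x)-\alpha(w)|\geqslant\frac23 4^{-j}$. Similarly, if $y$ and $w$ agree at all positions $i>j$, then $|\beta(y)-\beta(w)|\leqslant\frac13 4^{j}$. Otherwise, the last position where they differ shows that $|\beta(y)-\beta(w)|\geqslant\frac23 4^{j}$. Hence the quantity
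\[
E=16^{j}\bigl(\alpha(x)-\alpha(w)\bigr)^2+16^{-j}\bigl(\beta(y)-\beta(w)\bigr)^2
\]
satisfies
\begin{equation}
\label{eq:gap}
E\leqslant \tfrac29\ \text{ if }(x,y)\in T(j,w),
\qquad
E\geqslant\tfrac49\ \text{ otherwise.}
\end{equation}

In other words, each rectangle is cut out by an ellipse whose aspect ratio depends on $j$. We obtain all these aspect ratios from balls by rolling the plane into a cylinder and varying the distance of the center from the axis.

Let $R=4^h$ and $\gamma(u)=(R\cos(u/R),R\sin(u/R))$. All values of $\alpha$ and $\beta$ lie in $[0,R]$. For $u,v$ in this interval, $|\gamma(u)-\gamma(v)|=2R\sin(|u-v|/(2R))$. Since $\frac{23}{24}\theta\leqslant\sin\theta\leqslant\theta$ for $0\leqslant\theta\leqslant\frac12$, we have
\begin{equation}
\label{eq:chord}
\tfrac9{10}(u-v)^2\leqslant|\gamma(u)-\gamma(v)|^2\leqslant(u-v)^2 .
\end{equation}
Moreover, expanding both sides shows that for every real $\rho$,
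\begin{equation}
\label{eq:identity}
|\gamma(u)-\rho\gamma(v)|^2=(1-\rho)^2R^2+\rho\,|\gamma(u)-\gamma(v)|^2 .
\end{equation}
Put $\rho_j=256^{-j}$, and define the following points of $\RR\times\RR^2=\RR^3$:
\[
s(x,y)=\bigl(\alpha(x),\ \gamma(\beta(y))\bigr),
\qquad
p(j,w)=\bigl(\alpha(w),\ \rho_j\gamma(\beta(w))\bigr).
\]

\begin{lemma}
\label{lem:embed}
If $(x,y)\in T(j,w)$ and $(x',y')\notin T(j,w)$, then $p(j,w)$ is strictly closer to $s(x,y)$ than to $s(x',y')$. It is strictly closer to the origin than to either of them.
\end{lemma}

\begin{proof}
By \eqref{eq:chord} and \eqref{eq:identity}, every pair $(x,y)\in W\times W$ satisfies
\[
\tfrac9{10}E\leqslant16^j\Bigl(|s(x,y)-p(j,w)|^2-(1-\rho_j)^2R^2\Bigr)\leqslant E .
\]
By \eqref{eq:gap}, the middle expression is at most $2/9$ for pairs in $T(j,w)$ and at least $2/5$ for all other pairs. This gives the first claim. The second follows from $|p(j,w)|^2\leqslant\frac19+\rho_j^2R^2<(1-\rho_j)^2R^2$.
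\end{proof}

Consider the points $p(j,w)$ with $(j,w)\in I$, which are distinct, and any coloring $\chi$ of them. Take $Z$ from Lemma~\ref{lem:route}. For each $(x,y)\in Z$, place a prototype of the same color at $s(x,y)$. By Lemma~\ref{lem:embed}, the one nearest to $p(j,w)$ is unique and has color $\chi(j,w)$. This settles the case $k=1$.

For general $k$, add $k-1$ prototypes very close to the origin, exactly $\lfloor k/2\rfloor$ of them red. By Lemma~\ref{lem:embed} they are the $k-1$ nearest prototypes of every $p(j,w)$, and the nearest prototype on the cylinder decides the vote. Placing any unused prototypes far away, we obtain
\begin{equation}
\label{eq:three}
V_3(m,k)\geqslant(h-1)2^{h-2}
\qquad\text{whenever } h\geqslant2 \text{ and } 2^h\leqslant m-k+1 .
\end{equation}

\subsection{Higher Dimensions}

For $d\geqslant4$ and $k=1$, the bound $\Omega(dm\log m)$ is known \cite{Anthony,CMK}. The following variant of our construction gives it for every $k\leqslant m/2$. Roll up the first coordinate as well, and consider the points of $\RR^4$
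\[
\tilde s(x,y)=\bigl(\gamma(\alpha(x)),\ \gamma(\beta(y))\bigr),
\qquad
\tilde p(j,w)=\bigl(\gamma(\alpha(w)),\ \rho_j\gamma(\beta(w))\bigr).
\]
The displayed inequality in the proof of Lemma~\ref{lem:embed} holds for these points too, by \eqref{eq:chord} and \eqref{eq:identity}. All points $\tilde s(x,y)$ have norm $\sqrt2R$. Hence $\langle\tilde s(x,y),\tilde p(j,w)\rangle$ is strictly larger for pairs in $T(j,w)$ than for pairs outside it.

Choose $g=\lfloor d/4\rfloor$ disjoint blocks of four coordinates. For each block and each $(j,w)\in I$, let $P$ contain the point that equals $\tilde p(j,w)/4$ in this block and is zero elsewhere. Given a coloring of $P$, apply Lemma~\ref{lem:route} to each block. Enumerate each of the $g$ resulting sets with its red elements first. For $i=1,\dots,2^h$, the $i$th elements of these sets have a common color. Form a prototype of this color by writing their images under $\tilde s$ in the respective blocks, and zeros in any remaining coordinates.

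These $2^h$ prototypes all have norm $\sqrt{2g}\,R$. The one nearest to a point $p\in P$ is thus the one with the largest inner product with $p$, and it has the required color. Also, $|p|$ is less than half of this norm, so $p$ is strictly closer to the origin than to any of them. Adding $k-1$ prototypes near the origin as before gives
\begin{equation}
\label{eq:high}
V_d(m,k)\geqslant\lfloor d/4\rfloor(h-1)2^{h-2}
\qquad\text{whenever } h\geqslant2 \text{ and } 2^h\leqslant m-k+1 .
\end{equation}

Now let $d\geqslant3$ and $k\leqslant m/2$. If $m\geqslant6$, then $h=\lfloor\log_2(m-k+1)\rfloor$ satisfies $h\geqslant2$ and $2^h>m/4$. In this case \eqref{eq:three} and \eqref{eq:high} give $V_d(m,k)=\Omega(dm\log m)$. If $m\leqslant5$, it suffices to shatter the $d$ points $e_i/4$, where $e_1,\dots,e_d$ is the standard basis. A coloring $\sigma\in\{-1,+1\}^d$ of these points is realized by a red prototype at $\sigma$, a blue prototype at $-\sigma$, and the same $k-1$ prototypes near the origin.

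The matching upper bound is Anthony's \cite{Anthony}, and it can also be read off from Lemma~\ref{lem:basic}. If $n=xD$ points are shattered, where $D=(d+1)m$ and $x\geqslant1$, then $2^{xD}\leqslant2^m(exm^2)^D$, and so $x=O(\log m)$. This completes the determination of the VC dimension.

\begin{theorem}
\label{thm:space}
For all $d\geqslant3$ and $1\leqslant k\leqslant m/2$ we have $V_d(m,k)=\Theta(dm\log m)$. In particular, $V_3(m,1)=\Theta(m\log m)$.
\end{theorem}

\section{Polygons and Decision Trees}

The count of face partitions applies directly to two other families in the plane. Let $P$ be a set of $n$ points.

A closed simple polygon with at most $m$ vertices colors the points in it red and all others blue. Moving its edges slightly outward gives a simple polygon that contains the same points of $P$ and has none of them on its boundary. This boundary is a plane graph with at most $m$ vertices and two faces. By Theorem~\ref{thm:count}, such polygons induce $(2+n/m)^{O(m)}$ colorings of $P$.

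An \emph{oblique decision tree} is a binary tree with a halfplane test at each internal node and a color at each leaf. Suppose that it has at most $m$ internal nodes. Shift the bounding lines slightly so that they avoid $P$, without changing the outcome of any test on $P$. Start with a square that has $P$ in its interior, and process the nodes from the root down. Each test cuts one convex cell by at most one chord. We obtain a plane graph with at most $2m+4$ vertices and at most $m+1$ bounded faces, each of one color. By Theorem~\ref{thm:count}, such trees induce at most $2^{m+1}(2+n/m)^{O(m)}$ colorings of $P$.

In both cases, if $P$ is shattered then $n/m=O(\log(2+n/m))$, and hence $n=O(m)$. Conversely, convex polygons with at most $m$ vertices shatter $m$ points on a circle, and trees with $m$ tests shatter $m$ points on a line. We arrive at tight bounds for both families.

\begin{theorem}
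For $m\geqslant3$, simple polygons with at most $m$ vertices have VC dimension $\Theta(m)$. So do oblique decision trees in the plane with at most $m$ internal nodes.
\end{theorem}

\section{Counting Face Partitions}
\label{sec:count}

It remains to prove the counting theorem used above.

\begin{theorem}
\label{thm:count}
There is an absolute constant $C$ with the following property. For every set $P$ of $n$ points in the plane and every integer $t\geqslant1$, plane graphs that avoid $P$ and have at most $t$ vertices give at most $(2+n/t)^{Ct}$ different face partitions of $P$.
\end{theorem}

The vertices of the graph may be anywhere, and no general position is assumed. Describing the position of every edge relative to all of $P$ would take $O(t\log n)$ bits, which is too much. Instead, we triangulate the graph and split it recursively along separators. Each split is described relative only to the points in the current piece. Most edges belong to small pieces, and small pieces contain few points on average.

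Let $G$ be a plane graph that avoids $P$. By adding isolated vertices, we may assume that it has exactly $t$ vertices. Enclose $G$ and $P$ in the interior of a large triangle, and add edges to obtain a triangulation of this triangle. It has $t$ interior vertices, and therefore $\tau=2t+1$ triangles. Translate it, together with $G$, by a small generic vector. This keeps the face partition, and ensures that no point of $P$ lies on an edge or on a vertical line through a vertex. We call a triangulation obtained in this way \emph{admissible}.

The \emph{dual graph} $H$ has one node for each of the $\tau$ triangles, with two nodes adjacent if their triangles share an edge. It is a simple planar graph of maximum degree at most three. Mark the edges of $H$ that correspond to added edges. Two points of $P$ are in the same face of $G$ if and only if their triangles are joined by a path of marked edges. The face partition is therefore determined by $H$, the marking, and the map that sends each point of $P$ to its node.

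There are $2^{O(\tau)}$ planar graphs on $\tau$ nodes up to isomorphism \cite{Turan}, and each has $2^{O(\tau)}$ markings. So fix an abstract graph $H$ that occurs as a dual graph, and let $N$ be its node set. Call a map $\varphi\colon P\to N$ \emph{feasible} if the dual graph of some admissible triangulation can be identified with $H$ in such a way that each $p\in P$ lies in the triangle $\varphi(p)$. Put $\lambda=2+n/\tau$. It suffices to show that there are $\lambda^{O(\tau)}$ feasible maps.

For $U\subseteq N$, let $e(U)$ be the number of edges of $H$ with both ends in $U$, and put
\[
b(U)=3|U|-2e(U).
\]
In every triangulation with dual graph $H$, this is the number of edges that belong to exactly one triangle of $U$. In particular, $b(N)=3$.

\begin{lemma}
\label{lem:shadow}
Fix $U\subseteq N$ and a set $X\subseteq P$ of $q$ points. As $\varphi$ ranges over the feasible maps, the set $X\cap\varphi^{-1}(U)$ takes at most $(1+q)^{6b(U)}$ values.
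\end{lemma}

\begin{proof}
Consider an admissible triangulation. The upward vertical ray from a point $p\in X$ avoids all vertices. So $p$ lies in a triangle of $U$ if and only if this ray crosses an odd number of the $b(U)$ edges that belong to exactly one triangle of $U$.

The points of $X$ whose rays cross a given edge are those in an intersection of three open halfplanes; for a vertical edge there are no such points. Open halfplanes cut at most $(1+q)^2$ subsets from $q$ points. Thus $X\cap\varphi^{-1}(U)$ is the symmetric difference of $b(U)$ sets, each taken from a fixed family of at most $(1+q)^6$ subsets of $X$.
\end{proof}

Next we build a hierarchy of subsets of $N$ that depends only on $H$. We need the following form of the separator theorem of Lipton and Tarjan \cite{LT}. The nodes of a planar graph on $r$ nodes can be divided into sets $A$, $B$, and $S$ such that $|A|,|B|\leqslant r/2$, $|S|\leqslant16\sqrt r$, and no edge joins $A$ to $B$. Let $h=\lceil\log_2\tau\rceil$.

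\begin{lemma}
\label{lem:hierarchy}
There are partitions $\mathcal U_h=\{N\},\mathcal U_{h-1},\dots,\mathcal U_0$ of $N$, with empty parts allowed, such that:
\begin{enumerate}
\item[(i)] $\mathcal U_i$ has $2^{h-i}$ parts, each of size at most $2^i$;
\item[(ii)] for $i\geqslant1$, the partition $\mathcal U_{i-1}$ is obtained by splitting each $U\in\mathcal U_i$ into two parts $U'$ and $U''$;
\item[(iii)] the sum $B_i=\sum_{U\in\mathcal U_i}b(U)$ is $O(\tau2^{-i/2})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given $U\in\mathcal U_i$ with $i\geqslant1$, apply the separator theorem to the subgraph induced by $U$. Distribute the nodes of $S$ between $A$ and $B$ to obtain sets $U'$ and $U''$ of size at most $2^{i-1}$ each. Every edge between $U'$ and $U''$ has an end in $S$, so there are at most $48\cdot2^{i/2}$ such edges. By the definition of $b$,
\[
b(U')+b(U'')\leqslant b(U)+96\cdot2^{i/2}.
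\]
Summing over $\mathcal U_i$ gives $B_{i-1}\leqslant B_i+96\cdot2^{h-i/2}$. Since $B_h=3$ and $2^h<2\tau$,
\[
B_i\leqslant3+96\sum_{j>i}2^{h-j/2}=O(2^{h-i/2})=O(\tau2^{-i/2}).\qedhere
\]
\end{proof}

We can now count the feasible maps. First fix the number of points sent to each node. There are at most $\binom{n+\tau}{\tau}\leqslant(e\lambda)^\tau$ ways to do so. This fixes $n_U=|\varphi^{-1}(U)|$ for every $U\subseteq N$. Let $F$ be the number of feasible maps with these sizes; we may assume that $F\geqslant1$.

Reveal such a map from the top of the hierarchy down, starting from $\varphi^{-1}(N)=P$. Once $\varphi^{-1}(U)$ is known, Lemma~\ref{lem:shadow} leaves at most $(1+n_U)^{6b(U')}$ possibilities for $\varphi^{-1}(U')$, and each of them determines $\varphi^{-1}(U'')$. The parts of $\mathcal U_0$ have at most one node, so in the end $\varphi$ is known. Therefore
\begin{equation}
\label{eq:sum}
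\ln F\leqslant6\sum_{i=1}^h\ \sum_{U\in\mathcal U_i}b(U')\ln(1+n_U).
\end{equation}

For $x\geqslant0$ and $y\geqslant1$ we have $\ln(1+x)\leqslant\ln(y+x)\leqslant\ln y+x/y$. Apply this at level $i$ with $y=4^i\lambda$. We also have $b(U')\leqslant3\cdot2^{i-1}$ and $\sum_{U\in\mathcal U_i}n_U=n\leqslant\lambda\tau$. By Lemma~\ref{lem:hierarchy},
\[
\sum_{U\in\mathcal U_i}b(U')\ln(1+n_U)
\leqslant B_{i-1}\ln(4^i\lambda)+\frac{3\cdot2^{i-1}\,n}{4^i\lambda}
=O\bigl(\tau2^{-i/2}(i+\ln\lambda)\bigr).
\]
The series $\sum_i2^{-i/2}$ and $\sum_i i\,2^{-i/2}$ converge, and $\lambda\geqslant2$. So \eqref{eq:sum} gives $\ln F=O(\tau\ln\lambda)$.

Multiplying by the number of choices for the sizes, the graph $H$, and its marking, we find that there are at most $\lambda^{O(\tau)}$ face partitions. Since $t\leqslant\tau\leqslant3t$, this is $(2+n/t)^{O(t)}$, and Theorem~\ref{thm:count} is proved.

\end{document}
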